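\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\nc}{\operatorname{nc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[When does spontaneous dormancy pay?]{When does spontaneous dormancy pay? An exact threshold and a transition of infinite order in Markov environments}
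\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dormancy; bet-hedging; phenotypic switching; Lyapunov exponent; random environment; phase transition}

\begin{abstract}
We determine when a population that cannot sense its environment profits from switching into dormancy, or into other heritable phenotypes. The optimisation runs over all switching mechanisms with finitely many internal states, and fitness is the maximal Lyapunov exponent of the mean matrices. For every reversible Markov environment, switching pays if and only if one of finitely many explicit operator norms exceeds one. This extends Cohen's criterion for independent environments. Without reversibility the same question is undecidable. For finite reversible environments we then show that, at regular points of the threshold, the transition is of infinite order: at distance $\eta$ from the threshold the optimal fitness gain is $\exp(-(K+o(1))/\eta)$, and we identify $K$. This rate is achieved by rare spells of deterministic length of order $1/\eta$, and every mechanism with a bounded number of states falls short of it by an exponential factor. For the classical two-state switch we find the exact exponential rate and the asymptotics of both optimal switching probabilities. For the binary environment of Blath, Hermann and Slowik we obtain the phase boundary for spontaneous switching in closed form.
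\end{abstract}

\maketitle

\section{Introduction}

\subsection{Biological motivation}
A bacterium that becomes a persister cell often does so without any signal from its surroundings \cite{LJ11}. Such \emph{spontaneous} (or \emph{stochastic}) switching forgoes reproduction in good times and insures the lineage against bad ones. The basic theoretical question is when this insurance is worth its price.

For independent environments the answer goes back to Kelly \cite{Ke56} and Cohen \cite{Co66}: a second phenotype is worth producing exactly when its fitness relative to the resident phenotype has mean larger than one. Natural environments, however, are correlated in time. It can then be useful for the phenotype to be inherited, and fitness becomes the Lyapunov exponent of a product of non-commuting random matrices. One wants to maximise a quantity for which there is in general no closed formula.

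\subsection{Hereditary vs.\ non-hereditary switching and known results}
Dombry, Mazza and Bansaye \cite{DMB11} characterise the optimal \emph{non-hereditary} strategies in general stationary environments. Blath, Hermann and Slowik \cite{BHS21}, building on this and on \cite{MS08}, study branching processes with dormancy in a binary Markov environment. They compute Lyapunov exponents for mean matrices of rank one, give bounds for rank two, and compare selected strategies under equal resources. They leave open the classification over the full space of strategies.

For hereditary switching without sensing, the available results concern limiting regimes or two-state mechanisms. Slow environments are treated in \cite{KL05}, and slow and fast limits in \cite{MSS25}. For small switching rates at fixed environmental parameters, the exponent has power-law singularities \cite{DH83,GGG17,Ha18,ST18}. In a periodic environment the onset of switching is a transition of first order \cite{GPW10}, and both continuous and discontinuous transitions are found for responsive networks in random environments \cite{SK16}. Hufton, Lin and Galla \cite{HLG18} optimise numerically an integral formula for two phenotypes in a two-state environment in continuous time.

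The closest work is by Mayer, Mora, Rivoire and Walczak \cite{MMRW17}. For two phenotypes in a positively correlated two-state environment, they calculate transition lines between switching and non-switching by non-rigorous analytical arguments and compare them with numerical optimisation. The threshold for $s_1+s_2<1$ in Corollary~\ref{cor:binary} should be regarded as a rigorous and global counterpart of that calculation. We are not aware of an earlier criterion covering all mechanisms, or of an earlier result showing that the transition is of infinite order.

\subsection{Approach and organization of the paper}
We allow any finite number of phenotypes, any finite internal memory, and switching costs. Theorem~\ref{thm:threshold} gives the exact threshold for all reversible environments. The main result, Theorem~\ref{thm:onset}, shows that the optimal gain has an essential singularity at the threshold and identifies its constant. Theorems~\ref{thm:memory} and~\ref{thm:two} quantify what is lost with bounded memory.

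The proofs never evaluate a Lyapunov exponent. For lower bounds we insert one prescribed sequence of phenotypes with small probability. For upper bounds we use a first moment estimate in which rare stretches of the environment are penalised. Several ingredients have precedents. The threshold is a one-dimensional chessboard estimate in the sense of \cite{FILS78}. The penalised first moment is the dual bound of rate-distortion theory \cite[Section~2.5]{Be71}. Exploiting or penalising rare stretches is familiar from disordered pinning models \cite{GT06,DGLT09}.

Section~\ref{sec:models} contains the model and the results, Section~\ref{sec:proofs} the main proofs, and Section~\ref{sec:discussion} a discussion. The undecidability proof and the calculations for the binary environment are in the Appendix.

\section{Models and main results}\label{sec:models}

\subsection*{Notation}
The environment $(E_n)_{n\in\mathbb Z}$ is a stationary ergodic Markov chain on $\cE$ with transition operator $P$ and stationary law $\pi$. It is \emph{reversible} if $P$ is self-adjoint on $L^2(\pi)$. Inner products and operator norms refer to $L^2(\pi)$, and $\vr$ denotes the spectral radius. A function $g$ on $\cE$ also acts as a multiplication operator, and $\E[g]$ means $\E[g(E_0)]$.

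Let $\cX$ be a finite set of phenotypes with a distinguished \emph{resident} phenotype $0$. An individual of phenotype $x$ in environment $e$ has on average $f_x(e)>0$ descendants, itself included, where $\log f_x\in L^1(\pi)$. A switch between $x$ and $y$ has efficiency $\theta_{xy}=\theta_{yx}>0$, with $\theta_{xx}=1$. We call $\omega=(P,f,\theta)$ a \emph{model} and write $z_x=f_x/f_0$.

\begin{definition}[Spontaneous switching strategy]
A \emph{strategy} $\sigma$ consists of a finite set $\cS$ of internal states, a map $\chi:\cS\to\cX$ and a stochastic matrix $T$ on $\cS$. Its mean matrices are
\[
M(e)(s,s')=f_{\chi(s)}(e)\,\theta_{\chi(s)\chi(s')}\,T(s,s').
\]
Its \emph{gain} over the resident is
\[
\Delta(\sigma)=\lim_{n\to\infty}\frac1n\,\E\big[\log|M(E_1)\cdots M(E_n)|\big]-\E[\log f_0],
\]
where $|\cdot|$ is the sum of the entries. Let $\Delta^*\ge0$ be the supremum of $\Delta(\sigma)$ over all strategies, and $\Delta_k^*$ the supremum over those with $|\cS|\le k$.
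\end{definition}

The limit is the maximal Lyapunov exponent. By Kingman's theorem \cite{Ki73} it equals the infimum over $n$, and it is the almost sure growth rate of the conditional mean of any multi-type branching process with these mean matrices, started with all types present. To decide whether switching beats \emph{every} pure phenotype, one takes the fittest pure phenotype as the resident.

\begin{example}[The stochastic switcher]\label{ex:two}
Let $\cS=\cX=\{0,1\}$, with $0$ active and $1$ dormant, and let $\chi$ be the identity. Let $T(0,1)=a$, $T(1,0)=b$ and $\theta_{01}=\gamma^{-1/2}$. Up to a fixed diagonal conjugation,
\[
M(e)=\begin{pmatrix}(1-a)f_0(e)&af_0(e)/\gamma\\ bf_1(e)&(1-b)f_1(e)\end{pmatrix}.
\]
This is the stochastic switcher of \cite{BHS21} under $\gamma$-weighted fair comparison, in which a surviving dormant individual wakes with a probability that does not depend on the environment. The resident is the population without dormancy. We write $\Delta(a,b)$ for the gain, so that $\Delta_2^*=\sup_{a,b}\Delta(a,b)$.
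\end{example}

\subsection{The threshold}
For $x,y\in\cX$ put
\begin{equation}\label{eq:S}
S_{xy}=\theta_{xy}\,z_x^{1/2}Pz_y^{1/2},\qquad r_{xy}=\|S_{xy}\|\in(0,\infty].
\end{equation}
If the environment is reversible, then $S_{xy}^*=S_{yx}$ and $r_{00}=1$. If moreover $\cE$ is finite, then
\[
r_{xy}^2=\theta_{xy}^2\,\vr(Pz_xPz_y),\qquad r_{xx}=\vr(Pz_x).
\]

\begin{theorem}[Exact threshold]\label{thm:threshold}
In a reversible environment on an arbitrary state space, $\Delta^*>0$ if and only if $r_{xy}>1$ for some $x,y\in\cX$.
\end{theorem}

Thus only schedules of period one or two need to be tested. In an independent environment with $\theta\equiv1$ we have $r_{xy}^2=\E[z_x]\,\E[z_y]$, and we recover the classical criterion, cf.\ \cite[Corollary~1]{DMB11}.

\begin{example}[Log-normal environment]
Let $\cX=\{0,1\}$ and $\theta\equiv1$. Let $\log z_1(E_n)$ be a stationary Gaussian autoregressive process of order one with mean $-\alpha$, variance $v$ and autocorrelation $\lambda\in(-1,1)$. By Lemma~\ref{lem:norm} below,
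\[
\log r_{11}=-\alpha+\frac v2\,\frac{1+\lambda}{1-\lambda},\qquad
2\log r_{01}=-\alpha+\frac v2\,\frac{1+\lambda^2}{1-\lambda^2}.
\]
Hence dormancy pays if and only if $v(1+\lambda_*)/(1-\lambda_*)>2\alpha$, where $\lambda_*=\max\{\lambda,\lambda^2\}$.
\end{example}

No effective criterion can cover all Markov environments.

\begin{prop}[Non-reversible environments]\label{prop:undec}
Let $\cX=\{0,1\}$ and $\theta\equiv1$. There is no algorithm that decides, given a primitive transition matrix $P$ and positive vectors $f_0,f_1$, all with rational entries, whether $\Delta^*>0$.
\end{prop}

\subsection{The onset of switching is of infinite order}
In the rest of this section $\cE$ is finite, and all models have a primitive and reversible $P$. The sets $\cE$ and $\cX$ are fixed while the model varies.

\begin{definition}[Regular critical model]\label{def:regular}
A model $\omega_c$ is \emph{regular critical}, with \emph{critical pair} $\{x,y\}\ne\{0,0\}$ (where $x=y$ is allowed), if:
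\begin{itemize}
\item[(R1)] $r_{xy}=1$, and $r_{x'y'}<1$ for all pairs other than $\{x,y\}$ and $\{0,0\}$;
\item[(R2)] if the critical pair is $\{0,y\}$, then $Pz_y$ is not constant;
\item[(R3)] $\E[\log z_x]+\E[\log z_y]+2\log\theta_{xy}<0$.
\end{itemize}
\end{definition}

Condition (R3) says that the schedule $xyxy\ldots$ is strictly less fit than the resident. For $\omega$ near $\omega_c$ we measure the distance to the threshold by the smooth function
\[
\eta=\eta(\omega)=\log r_{xy}(\omega).
\]
By Theorem~\ref{thm:threshold}, $\Delta^*>0$ if and only if $\eta>0$. The notation $\eta\downarrow0$ will always mean that $\omega\to\omega_c$ with $\eta(\omega)>0$.

By the Perron--Frobenius theorem there are unique positive unit vectors $h_x,h_y$ with $S_{xy}h_y=r_{xy}h_x$ and $S_{yx}h_x=r_{xy}h_y$. They coincide if $x=y$. A \emph{path} is a sequence $u=(u_0,\dots,u_N)$ in $\cX$. It has $|u|=N\ge0$ steps, and we put $S_u=S_{u_0u_1}\cdots S_{u_{N-1}u_N}$. At $\omega_c$ define
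\begin{align}
\mu&=\tfrac12\E[h_x^2\log z_x]+\tfrac12\E[h_y^2\log z_y]+\log\theta_{xy},\label{eq:mu}\\
c&=\sup\big\{\ip{\one}{S_uh_{u_N}}^2:\ u\text{ a path with }u_0=0,\ u_N\in\{x,y\}\big\}.\label{eq:c}
\end{align}

\begin{theorem}[Transition of infinite order]\label{thm:onset}
At a regular critical model, $\mu>0$ and $0<c<1$, and
\[
\lim_{\eta\downarrow0}\ \eta\log\Delta^*=-K,\qquad\text{where } K=\mu\log(1/c).
\]
\end{theorem}

In particular, $\Delta^*$ vanishes faster than any power of the distance to $\omega_c$.

\begin{remark}[Interpretation]\label{rem:interpret}
A lineage that follows the critical schedule for $N$ generations multiplies its mean size, relative to the resident, by about $ce^{\eta N}$. Here $c$ is the price of entering and leaving the schedule in the best possible way. The spell therefore pays only if $N>\log(1/c)/\eta$. This mean is carried by environmental stretches of probability about $e^{-\mu N}$. Only a fraction of that order of the population should be staked on them, and the gain is of the same order.

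For independent environments and $\theta\equiv1$ there is no such price. The composition of the population is then independent of the current environment, so that for two phenotypes $\Delta^*=\max_{q\in[0,1]}\E[\log(1-q+qz_1)]$. This vanishes quadratically at the threshold.
\end{remark}

\subsection{Strategies with bounded memory}
The strategy that achieves the rate $K$ counts generations and uses of order $1/\eta$ internal states. An unbounded number is necessary.

\begin{theorem}[Bounded memory is exponentially worse]\label{thm:memory}
At a regular critical model and for every $k\ge1$,
\[
\limsup_{\eta\downarrow0}\ \eta\log\Delta_k^*<-K .
\]
\end{theorem}

For the two-state switcher of Example~\ref{ex:two} we can say more. If the critical pair is $\{1,1\}$, put
\[
c_1=\ip{\one}{S_{01}h_1}^2\in(0,c],\qquad
\Psi(\beta,t)=c_1\beta\int_0^te^{(1-\beta)s}\,ds .
\]
We shall see that there is a unique $t_2>0$ with $\max_{\beta>0}\Psi(\beta,t_2)=1$, and that this maximum is attained at a unique point $\beta_2$.

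\begin{theorem}[The optimal stochastic switcher]\label{thm:two}
Let $\cX=\{0,1\}$.
\begin{itemize}
\item[(a)] If $r_{11}>1$, then $\Delta_2^*>0$.
\item[(b)] At a regular critical model with critical pair $\{1,1\}$, any maximisers $(a^*,b^*)$ of $\Delta(a,b)$ satisfy, as $\eta\downarrow0$,
\[
\eta\log\Delta_2^*\to-\mu t_2,\qquad \eta\log a^*\to-\mu t_2,\qquad b^*/\eta\to\beta_2 .
\]
\item[(c)] In a neighbourhood of a regular critical model with critical pair $\{0,1\}$, we have $\Delta_2^*=0$.
\end{itemize}
\end{theorem}

\subsection{The binary environment under fair comparison}
Let $\cE=\{1,2\}$, with $P(1,2)=s_1$, $P(2,1)=s_2$, $s_1,s_2\in(0,1]$ and $s_1s_2<1$, as in \cite{BHS21}. This chain is primitive and reversible, with second eigenvalue $\lambda=1-s_1-s_2$. Let $\cX=\{0,1\}$, $\theta\equiv1$ and $z=z_1$. Assume $z(1)<1<z(2)$, so that dormancy is worse in the healthy state $1$ and better in the harsh state $2$.

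\begin{corro}[Phase diagram]\label{cor:binary}
With $\lambda_*=\max\{\lambda,\lambda^2\}$, we have $\Delta^*>0$ if and only if
\begin{equation}\label{eq:binary}
\E[z]+\frac{\lambda_*}{1-\lambda_*}\,(1-z(1))\,(z(2)-1)>1 .
\end{equation}
If $\lambda\ge0$, this is also equivalent to $\Delta_2^*>0$. Every model with $\lambda\ne0$ and equality in \eqref{eq:binary} is regular critical. The critical pair is $\{1,1\}$ if $\lambda>0$ and $\{0,1\}$ if $\lambda<0$. In the first case, with $H=(1-\lambda)/(1-\lambda z)$,
\[
c=c_1=\frac1{\E[zH^2]},\qquad \mu=\frac{\E[zH^2\log z]}{\E[zH^2]} .
\]
\end{corro}

\begin{example}\label{ex:numbers}
Take $f_0=(4,1/5)$ and $f_1=(4/5,4/5)$, as in the running example of \cite{BHS21}. For $s_1+s_2\le1$, spontaneous dormancy pays exactly when $s_2<3/4+3s_1/16$. At the boundary point $(s_1,s_2)=(12/95,147/190)$ one finds $K\approx0.37$, $\mu t_2\approx1.31$ and $\beta_2\approx2.1$.
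\end{example}

\section{Technical results: schedules, spells and penalised moments}\label{sec:proofs}

\subsection{Schedules and the threshold}
For a word $w=w_1\cdots w_n$ over $\cX$, put $w_0=w_{n+1}=0$ and
\[
W_w=\prod_{j=1}^nz_{w_j}(E_j)\prod_{j=0}^n\theta_{w_jw_{j+1}} .
\]
The Markov property gives
\begin{equation}\label{eq:mean}
\E[W_w]=\ip{\one}{S_{0w_1}S_{w_1w_2}\cdots S_{w_n0}\one}.
\end{equation}
Given a strategy, let $\nu_n$ be the law of the word $\chi(s_1)\cdots\chi(s_n)$, where $(s_j)$ is the Markov chain with transition matrix $T$ and uniform initial state. Expanding the matrix product and discarding bounded factors, we get
\begin{equation}\label{eq:gain}
\Delta(\sigma)=\lim_{n\to\infty}\frac1n\,\E\Big[\log\sum_w\nu_n(w)W_w\Big].
\end{equation}
Starting from a fixed state instead gives a lower bound. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\Delta(\sigma)\le\limsup_{n\to\infty}\frac1n\log\sum_w\nu_n(w)\,\E[W_w].
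\end{equation}

The next lemma does not need reversibility.

\begin{lemma}\label{lem:insert}
For every word $w$ of length $n$ and every $\ve\in(0,1)$,
\[
\Delta^*\ge\frac1{n+1}\,\E[\log(1-\ve+\ve W_w)].
\]
Moreover, $\Delta^*>0$ if and only if $\E[W_w]>1$ for some word $w$.
\end{lemma}

\begin{proof}
Take a base state of phenotype $0$. From it, enter with probability $\ve$ a chain of $n$ states that spells $w$, and otherwise a chain that spells $0^n$. Then return to the base. Started from the base, the sum in \eqref{eq:gain} factorises over the cycles, and each factor is a time shift of $1-\ve+\ve W_w$. This proves the inequality.

If $\E[W_w]>1$, then $\E[W_w\wedge C]>1$ for some constant $C$, so the lower bound is positive for small $\ve$. If $\E[W_w]\le1$ for all $w$, then $\Delta^*=0$ by \eqref{eq:jensen}.
\end{proof}

\begin{lemma}\label{lem:norm}
Let the environment be reversible and let $w(k)=(xy)^kx$. Then $\liminf_k\E[W_{w(k)}]^{1/(2k)}\ge r_{xy}$. If $\E[z_x]<\infty$, the sequence converges to $r_{xy}$.
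\end{lemma}

\begin{proof}
Put $v=\theta_{0x}z_x^{1/2}$ and $A=S_{xy}S_{yx}$. By \eqref{eq:mean}, $\E[W_{w(k)}]=\ip v{A^kv}$. Suppose first that $z_x$ and $z_y$ are bounded. Then $A$ is positive semidefinite, preserves positivity and has norm $r_{xy}^2$. If $g$ is a unit vector with $0\le g\le Cv$, then
\[
C^2\ip v{A^kv}\ge\ip g{A^kg}\ge\ip g{Ag}^k .
\]
Since $v>0$, such $g$ are dense among the non-negative unit vectors, and the first claim follows. In general, replace $z_x,z_y$ by $z_x\wedge C,z_y\wedge C$ and let $C\to\infty$. The truncated norms increase to $r_{xy}$ by monotone convergence. The second claim follows from $\ip v{A^kv}\le\|v\|^2r_{xy}^{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If all $r_{xy}\le1$, then $\E[W_w]\le1$ for every $w$ by \eqref{eq:mean}. If some $r_{xy}>1$, then $\E[W_{w(k)}]>1$ for large $k$ by Lemma~\ref{lem:norm}. Now apply Lemma~\ref{lem:insert}.
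\end{proof}

\subsection{The constants and the lower bound}
From now on $\omega_c$ is regular critical with critical pair $\{x,y\}$. The stationary law, the vectors $h_x,h_y$ and the norm of any fixed product of the operators \eqref{eq:S} depend continuously on $\omega$ near $\omega_c$.

Let $S^{(p)}_{x'y'}$ be defined by \eqref{eq:S} with $z$ and $\theta$ replaced by their $p$-th powers. Put $\Lambda(p)=\log\|S_{xy}^{(p)}\|$. This function is smooth in $(p,\omega)$, since the top singular value is simple. It is convex in $p$, since by Lemma~\ref{lem:norm} it is the limit of $(2k)^{-1}\log\E[W_{w(k)}^p]$. At $\omega_c$ we have $\Lambda(0)=\Lambda(1)=0$. First-order perturbation theory gives $\Lambda'(0)<0$ by (R3), and $\Lambda'(1)=\mu$ by \eqref{eq:mu}. Hence $\mu>0$.

Call a step of a path \emph{idle} if it is $00$, \emph{critical} if it is $xy$ or $yx$, and \emph{bad} otherwise. A \emph{mark} is either a bad step, or an idle step together with an immediately following critical step. Distinct marks share no step. Whenever an idle step is followed by a non-idle step, a mark occurs.

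\begin{lemma}\label{lem:marks}
There is $\kappa\in(0,1)$ such that, for all $\omega$ near $\omega_c$, a path $u$ with $i$ critical steps and $j$ marks satisfies $\|S_u\|\le e^{\eta i}\kappa^j$ whenever $\eta\ge0$. Moreover, $0<c\le\kappa^2$.
\end{lemma}

\begin{proof}
By continuity it suffices to show that the operator of each mark has norm less than one at $\omega_c$. For bad steps this is (R1). A mark of the second kind can occur only if the critical pair is $\{0,y\}$, and its operator is $PS_{0y}$. Suppose that $\|PS_{0y}\|=1$. Then the norm is attained at $h_y$, so $\|Ph_0\|=1$. Since $P$ is primitive and self-adjoint, this forces $h_0=\one$. But then $\theta_{0y}^2Pz_y=S_{0y}S_{y0}\one=\one$, which contradicts (R2).

The quantity in \eqref{eq:c} is positive. It does not change if we put an idle step in front of $u$ and a critical step after it. The extended path contains a mark, so $c\le\kappa^2$.
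\end{proof}

Put $t_c=\log(1/c)$. We will use the inequality
\begin{equation}\label{eq:log}
\log(1+s)\ge s-|s|^p\qquad(s\ge-\tfrac12,\ 1<p\le2).
\end{equation}
For $|s|\le1$ it follows from $\log(1+s)\ge s-s^2$. For $s\ge1$ its right-hand side is not positive.

\begin{proof}[Proof of Theorem~\ref{thm:onset}, lower bound]
Fix $t>t_c$ and $p\in(1,2]$. Choose a path $u$ from $0$ to $x$ with $\ip\one{S_uh_x}^2e^t>1$ at $\omega_c$. Let $k=\lceil t/(2\eta)\rceil$. Consider the path that runs through $u$, makes $2k$ critical steps, and runs through $u$ backwards. Let $w$ be the word of its interior letters. With $v=S_u^*\one$, there are constants $\delta\in(0,1)$ and $C$ such that, for $\omega$ near $\omega_c$,
\[
\E[W_w]=\ip v{(S_{xy}S_{yx})^kv}\ge e^{2k\eta}\ip v{h_x}^2\ge1+\delta,
\qquad
\E[W_w^p]\le Ce^{2k\Lambda(p)} .
\]
By \eqref{eq:log}, for $\ve\le1/2$,
\[
\E[\log(1-\ve+\ve W_w)]\ge\ve\delta-\ve^p\big(1+Ce^{2k\Lambda(p)}\big).
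\]
Choose $\ve$ so that the second term is half the first. Since $w$ has length $O(1/\eta)$, Lemma~\ref{lem:insert} gives
\[
\liminf_{\eta\downarrow0}\eta\log\Delta^*\ge-t\,\frac{\Lambda(p)}{p-1},
\]
with $\Lambda$ evaluated at $\omega_c$. Let $p\downarrow1$ and $t\downarrow t_c$.
\end{proof}

\subsection{A penalised first moment and the upper bound}
The bound \eqref{eq:jensen} is of order $\eta$ at worst and is far too large, because it is dominated by very rare stretches of the environment. We remove their contribution at an exponentially small cost.

Fix an integer $m\ge1$. Extend a word $w$ by zeros on both sides, view it as a path, and delete all maximal runs of at least $2m$ idle steps. The remaining pieces are the \emph{spells} of $w$. A spell is a path from $0$ to $0$ whose first and last steps are not idle and which has no $2m$ consecutive idle steps. Let $\nc(u)$ be the number of non-critical steps of a path $u$.

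Let $v$ be a segment of a spell. Each maximal run of idle steps in $v$, except possibly a final one, leads to a mark. Each mark accounts in this way for at most $2m$ non-critical steps. Lemma~\ref{lem:marks} therefore gives
\begin{equation}\label{eq:segment}
\|S_v\|\le e^{\eta|v|}\,\kappa^{\nc(v)/(2m)-1}.
\end{equation}

\begin{prop}\label{prop:key}
Fix $t>0$ and $\delta\in(0,1)$. There are integers $m,J,R$ such that the following holds for all $\omega$ sufficiently close to $\omega_c$ with $\eta>0$. Let $L=\lfloor t/\eta\rfloor$. For a spell $u$ put
\[
F(u)=\begin{cases}\|P^mS_uP^m\|&\text{if }|u|<L,\\ \delta^{\lfloor|u|/L\rfloor}&\text{if }|u|\ge L,\end{cases}
\]
and for a word $w$ let $F(w)$ be the product of $F(u)$ over its spells.
\begin{itemize}
\item[(a)] Every spell with $|u|<L$ satisfies
\[
F(u)\le\kappa e^{\eta|u|},\qquad F(u)\le\delta\ \text{ if }\nc(u)>J,\qquad F(u)\le(c+\delta)e^{\eta|u|}\ \text{ if }|u|\ge R .
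\]
If the critical pair is $\{1,1\}$ and $u=(0,1,\dots,1,0)$, then $c$ may be replaced by $c_1$.
\item[(b)] For any non-zero finite measures $\nu_n$ on the words of length $n$,
\[
\limsup_{n}\frac1n\E\Big[\log\sum_w\nu_n(w)W_w\Big]\le e^{-(\mu t-\delta)/\eta}+\limsup_n\frac1n\log\sum_w\nu_n(w)F(w).
\]
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: choice of $m$ and $R$.} We work at $\omega_c$, where all $S_{x'y'}$ have norm at most one. Let $\Pi$ be the orthogonal projection onto the constants. We claim that, for fixed $m$,
\begin{equation}\label{eq:entry}
\limsup_{i\to\infty}\ \max_v\|P^mS_v\|\le\sqrt c+\|P^m-\Pi\|,
\end{equation}
where $v$ ranges over the initial segments of spells with $|v|=i$.

Let $\ve>0$. By \eqref{eq:segment} there is $J'$ such that $\|S_v\|\le\ve$ whenever $\nc(v)>J'$. If $\nc(v)\le J'$, then $v$ contains a run of at least $(i-J')/(J'+1)$ critical steps, from $x'$ to $y'$ say. By the Perron--Frobenius theorem, for large $i$ the operator of this run is within $\ve$ of $g\mapsto\ip{h_{y'}}g\,h_{x'}$. If $v'$ is the part of $v$ before the run, then
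\[
\|P^mS_v\|\le\|P^mS_{v'}h_{x'}\|+\ve\le\ip\one{S_{v'}h_{x'}}+\|P^m-\Pi\|+\ve .
\]
This proves \eqref{eq:entry}. For $v=(0,1,\dots,1)$ and critical pair $\{1,1\}$ we may take $v'=(0,1)$, which gives $c_1$ in place of $c$.

Now fix $m$, and then $i$, so that all these norms are strictly less than $\sqrt{c+\delta}$, respectively $\sqrt{c_1+\delta}$. These are finitely many strict inequalities, so they persist near $\omega_c$. The reversal of a spell is a spell, and reversal takes $S_u$ to its adjoint. With $R=2i$, we bound the first $i$ and the last $i$ steps in this way and each other step by $e^\eta$. This gives the third bound in (a). The first bound holds because an idle step followed by a spell contains a mark.

\emph{Step 2: choice of $J$.} By \eqref{eq:segment} we can fix $J$ so that every segment $v$ of a spell satisfies
\begin{equation}\label{eq:many}
\|S_v\|\le\delta e^{-t}\qquad\text{if }|v|\le L\text{ and }\nc(v)>J .
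\end{equation}
This completes the proof of (a).

\emph{Step 3: the penalty.} Let $\cV$ be the set of all paths $v$ with $|v|=L$ and $\nc(v)\le J$. Such a path is determined by its first letter and by the positions and endpoints of its non-critical steps. Hence $|\cV|\le|\cX|(|\cX|L+1)^J$. For a path $v$ and a time $j$ put
\[
V_v(j)=\prod_{i=0}^{|v|-1}\theta_{v_iv_{i+1}}\,z_{v_i}(E_{j+i})^{1/2}\,z_{v_{i+1}}(E_{j+i+1})^{1/2}.
\]
Fix $\mu'\in(0,\mu)$ with $\mu't>\mu t-\delta$, and define
\[
\Gamma_j=1+e^{-\mu'L}\sum_{v\in\cV}V_v(j).
\]
For $v\in\cV$ we have $\E[V_v(j)]=\ip\one{S_v\one}\le e^t$. So, for small $\eta$,
\begin{equation}\label{eq:cost}
\E[\log\Gamma_j]\le|\cV|\,e^{t-\mu'L}\le e^{-(\mu t-\delta)/\eta}.
\end{equation}

Since $\Lambda(1)=0$ and $\Lambda'(1)=\mu>\mu'$ at $\omega_c$, there are $q\in(0,1)$ and $\xi>0$ such that $q\mu'+\Lambda(1-q)\le-\xi$ near $\omega_c$. For $v\in\cV$ we have $\Gamma_j\ge\Gamma_j^q\ge(e^{-\mu'L}V_v(j))^q$, and therefore
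\begin{equation}\label{eq:tilt}
\frac{V_v(j)}{\Gamma_j}\le e^{q\mu'L}\,V_v(j)^{1-q}.
\end{equation}
The right-hand side is again a product of one-step weights. Its transfer operator is $e^{q\mu'L}S_v^{(1-q)}$. All but at most $J$ steps of $v$ are critical, so there is a constant $C$ such that, for small $\eta$,
\begin{equation}\label{eq:few}
\big\|e^{q\mu'L}S_v^{(1-q)}\big\|\le C^Je^{-\xi L}\le\delta e^{-t}.
\end{equation}

\emph{Step 4: the penalised mean.} We claim that every word $w$ of length $n$ satisfies
\begin{equation}\label{eq:penalised}
\E\Big[\frac{W_w}{\Gamma_0\cdots\Gamma_n}\Big]\le F(w).
\end{equation}
Note that $W_w=V_{(0,w,0)}(0)$. Cut each spell $u$ with $|u|\ge L$ into $\lfloor|u|/L\rfloor$ consecutive windows of $L$ steps and a remainder of fewer than $L$ steps. If a window belongs to $\cV$ and starts at time $j$, apply \eqref{eq:tilt} to it. Distinct windows have distinct starting times in $\{0,\dots,n\}$. Bound all unused factors $1/\Gamma_j$ by one.

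What remains is a product of one-step weights, so its expectation is $\ip\one{B\one}$, where $B$ is the product of the corresponding transfer operators. By \eqref{eq:many} and \eqref{eq:few}, each window contributes an operator of norm at most $\delta e^{-t}$. A remainder contributes one of norm at most $e^t$. Thus a spell with $|u|\ge L$ contributes an operator of norm at most $F(u)$. Consecutive spells are separated by a factor $P^m P^{i}P^m$ with $i\ge0$, and $P^m\one=\one$. So every spell can be given its own factor $P^m$ on each side, and \eqref{eq:penalised} follows.

Finally, Jensen's inequality gives
\[
\E\Big[\log\sum_w\nu_n(w)W_w\Big]\le\sum_{j=0}^n\E[\log\Gamma_j]+\log\sum_w\nu_n(w)\,\E\Big[\frac{W_w}{\Gamma_0\cdots\Gamma_n}\Big].
\]
Together with \eqref{eq:cost} and \eqref{eq:penalised}, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onset}, upper bound]
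Let $t<t_c$, and let $\delta$ be so small that $(c+\delta)e^t\le1$. For small $\eta$ we also have $\kappa e^{\eta R}\le1$. Then $F(u)\le1$ for every spell. By \eqref{eq:gain} and Proposition~\ref{prop:key}(b), every strategy has gain at most $e^{-(\mu t-\delta)/\eta}$. Hence $\limsup\eta\log\Delta^*\le-\mu t+\delta$. Let $\delta\downarrow0$ and $t\uparrow t_c$.
\end{proof}

\begin{remark}
The upper bounds in Theorems~\ref{thm:threshold} and~\ref{thm:onset} use only that $\nu_n$ is a probability measure that does not depend on the environment. They therefore also cover time-inhomogeneous mechanisms and mechanisms with infinite memory.
\end{remark}

\subsection{Bounded memory}
A spell is profitable on the scale $e^{-K/\eta}$ only if its length is close to $t_c/\eta$. A chain with $k$ states cannot time it so precisely. This is an elementary form of a phenomenon studied by Aldous and Shepp \cite{AS87}.

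\begin{proof}[Proof of Theorem~\ref{thm:memory}]
Let $\ell(u)$ be the number of non-zero letters of a spell $u$. Let $\tau=2$ if $0\in\{x,y\}$, and $\tau=1$ otherwise. Each non-zero letter belongs to two steps, and a critical step has $2/\tau$ non-zero endpoints. It follows that
\begin{equation}\label{eq:count}
\big|\tau\ell(u)-|u|\big|\le\nc(u).
\end{equation}
Put $\ve=t_c/(4(k+1))$ and $I=[t_c-\ve,t_c+\ve]$. Consider a strategy with at most $k$ states, and run its chain forever. Condition on the state at the first non-zero letter of a spell $u$, and let $A=\{\eta\tau\ell(u)\in I\}$.

We claim that $A$ has probability at most $1/2$ for small $\eta$, uniformly in the strategy. Suppose not. For $j=0,\dots,k$ let $n_j=\lfloor jt_c/((k+1)\tau\eta)\rfloor$. On $A$ we have $\ell(u)>n_j$. Hence there is a state $s^j$ such that $A$ has probability larger than $1/2$, given that the spell has an $(n_j+1)$-st non-zero letter and that the state there is $s^j$. By the Markov property, a spell whose first non-zero letter has state $s^j$ then satisfies $\eta\tau\ell\in I-\eta\tau n_j$ with probability larger than $1/2$. These $k+1$ intervals are disjoint for small $\eta$. So the states $s^0,\dots,s^k$ are distinct, a contradiction.

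Apply Proposition~\ref{prop:key} with $t=t_c+\delta_0$, where $0<\delta_0<\ve/2$, and with $\delta<\mu\delta_0$. For small $\eta$, every spell has $F(u)\le(1+\delta/c)e^{\delta_0}$. If $|u|\ge L$ or $\nc(u)>J$, then $F(u)\le\delta$. Otherwise \eqref{eq:count} shows that $\eta\tau\ell(u)=\eta|u|+o(1)<t_c+\ve$, so that outside $A$ we have $\eta|u|\le t_c-\ve+o(1)$. Hence, outside $A$,
\[
F(u)\le\max\{\delta,\ \kappa,\ (1+\delta/c)e^{-\ve}\}+o(1).
\]
Choose $\delta_0$ and then $\delta$ so small that the average of these two bounds is less than one. Then $F(u)$ has conditional mean at most one.

Let $F_i$ be the weight of the $i$-th spell of the infinite word, with $F_i=0$ if this spell is infinite or does not exist. By the strong Markov property, $F_1\cdots F_i$ has mean at most one. All spells of $w_1\cdots w_n$ except the last are spells of the infinite word, and the last has weight at most $e^t$. Therefore
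\begin{equation}\label{eq:poly}
\sum_w\nu_n(w)F(w)\le e^t\sum_{i=0}^n\E[F_1\cdots F_i]\le e^t(n+1).
\end{equation}
Proposition~\ref{prop:key}(b) now gives $\limsup\eta\log\Delta_k^*\le-K-\mu\delta_0+\delta<-K$.
\end{proof}

\subsection{The two-state switcher}
We first justify the definition of $t_2$ and $\beta_2$. The function $\Psi(\beta,t)$ is continuous, strictly increasing in $t$, and smaller than $c_1e^t$. It tends to $0$ as $\beta\to0$ and to $c_1<1$ as $\beta\to\infty$, and $\Psi(1,t)=c_1t$. So $t_2$ exists and is unique, and $t_2>\log(1/c_1)$. Moreover,
\[
\frac{\Psi(\beta,t_2)-1}\beta=\int_0^\infty\big(c_1e^s\,1_{\{s\le t_2\}}-1\big)e^{-\beta s}\,ds .
\]
The number of zeros of a Laplace transform, counted with multiplicity, is at most the number of sign changes of the transformed function \cite[Part~V, Problem~80]{PS76}. Here there are two sign changes, and every maximiser is a double zero. So $\beta_2$ is unique.

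The gain $\Delta(a,b)$ is jointly upper semicontinuous in $(a,b,\omega)$, being an infimum of continuous functions. In particular, maximisers exist.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
\emph{Step 1: lower bounds.} Let $1\le L<n$, and divide time into blocks of $n$ steps. Keep only the words that equal $0$ at the ends of every block and have in each block at most one run of ones, of length at most $L$. A block of zeros has probability $(1-a)^n$. A block with a given run of length $j$ has probability at least $(1-a)^nab(1-b)^{j-1}$. Hence
\[
\Delta(a,b)\ge\log(1-a)+\frac1n\E[\log(1+aU)],\qquad
U=\sum_{i=1}^{n-L}\sum_{j=1}^Lb(1-b)^{j-1}W_{1^j}(i),
\]
where $W_{1^j}(i)$ is the copy of $W_{1^j}$ that starts at time $i$. Put $\psi=\sum_{j\le L}b(1-b)^{j-1}\E[W_{1^j}]$. By \eqref{eq:log} and convexity,
\begin{equation}\label{eq:twolower}
\Delta(a,b)\ge\log(1-a)+a\Big(1-\frac Ln\Big)\psi-a^pn^{p-1}\max_{j\le L}\E[W_{1^j}^p].
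\end{equation}
By \eqref{eq:mean} and the spectral gap of $S_{11}$,
\[
\E[W_{1^j}]=r_{11}^{\,j-1}\big(\ip\one{S_{01}h_1}^2+O(\rho^j)\big)
\]
for some $\rho<1$, locally uniformly in the model, where $h_1$ is the Perron vector of $S_{11}$.

If $r_{11}>1$, choose $b>0$ with $(1-b)r_{11}>1$, then $L$ with $\psi>2$, and $n=2L$. Then \eqref{eq:twolower} is positive for small $a$. This proves (a).

In the setting of (b), take $t>t_2$, $b=\beta_2\eta$, $L=\lfloor t/\eta\rfloor$ and $n=L^2$. Then $\psi\to\Psi(\beta_2,t)>1$, and the maximum in \eqref{eq:twolower} is at most $Ce^{L\Lambda(p)}$. Choosing $a$ as we chose $\ve$ in the lower bound of Theorem~\ref{thm:onset}, and letting $p\downarrow1$ and $t\downarrow t_2$, we obtain
\begin{equation}\label{eq:twoliminf}
\liminf_{\eta\downarrow0}\eta\log\Delta_2^*\ge-\mu t_2 .
\end{equation}

\emph{Step 2: a priori bounds in} (b). Let $(a,b)$ be a maximiser, so that $\Delta(a,b)>0$. By \eqref{eq:jensen} and Lemma~\ref{lem:marks}, the matrix
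\[
\begin{pmatrix}1-a&\kappa a\\ \kappa b&(1-b)e^\eta\end{pmatrix}
\]
has spectral radius larger than one. Testing it on the vector $(1,1/\kappa)^\top$ shows that $\kappa^2b+(1-b)e^\eta>1$. Hence $b=O(\eta)$.

If $ab=0$, the mean matrices are triangular, and
\[
\Delta(a,b)=\max\{\log(1-a),\ \log(1-b)+\E[\log z_1]\}.
\]
By (R3) this is not positive, so $a,b>0$. At $\omega_c$ it is negative if $a>0=b$. Upper semicontinuity therefore gives $a\to0$. Passing to subsequences, we may assume that $b/\eta\to\beta\in[0,\infty)$. We put $\Psi(0,t)=0$.

\emph{Step 3: a renewal bound.} Apply Proposition~\ref{prop:key} with parameters $t$ and $\delta$. Since $0<a,b<1$, changing the first letter and the last $2m+1$ letters of $w$ changes $\nu_n(w)W_w$ by a factor that is bounded uniformly in $n$. So in \eqref{eq:gain} we may restrict $\nu_n$ to words that begin with $1$ and end with $2m+1$ zeros.

Start the chain in state $1$. Let $F_i$ be the weight of the $i$-th spell, and $D_i$ the time from its first non-zero letter to that of the next spell. The pairs $(F_i,D_i)$ are independent and identically distributed. Appending a $1$ to a restricted word starts a new spell. So the restricted sum of $\nu_n(w)F(w)$ is at most a constant times
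\[
\sum_{i=1}^n\E[F_1\cdots F_i;\ D_1+\dots+D_i=n].
\]
Consequently, for every real $\zeta$,
\begin{equation}\label{eq:renewal}
\E[F_1e^{\zeta D_1}]\le1\quad\Longrightarrow\quad\Delta(a,b)\le e^{-(\mu t-\delta)/\eta}-\zeta .
\end{equation}
Here $D_1=N+2m+G$, where $N$ is the number of steps of the first spell. The variable $G$ is independent of that spell and takes the value $i\ge0$ with probability $a(1-a)^i$. For fixed $s<1$ we have $\E[e^{sa(2m+G)}]\to1/(1-s)$ as $a\to0$.

\emph{Step 4: conclusion of} (b). With probability $(1-a)^{2m}\to1$, the first spell is a single run of ones, whose length is geometric with parameter $b$. Since always $F_1\le e^t$, Proposition~\ref{prop:key}(a) yields
\[
\limsup\ \E[F_1;\ N<L]\le(1+\delta/c_1)\,\Psi(\beta,t).
\]
Take $\zeta=\delta\min\{a,\eta\}$, with $\delta$ so small that $\delta e^{2\delta t}\le1$. If $N<L$, then $e^{\zeta N}\le e^{\delta t}$. If $N\ge L$, then $N\le2L\lfloor N/L\rfloor$, so $F_1e^{\zeta N}\le\delta e^{2\delta t}$. Hence
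\[
\limsup\ \E[F_1e^{\zeta D_1}]\le\frac{e^{\delta t}(1+\delta/c_1)\Psi(\beta,t)+\delta e^{2\delta t}}{1-\delta}.
\]
If $\Psi(\beta,t)<1$, then for all small $\delta$ the implication \eqref{eq:renewal} applies and gives, eventually,
\begin{equation}\label{eq:twoupper}
0<\Delta_2^*\le e^{-(\mu t-\delta)/\eta}-\delta\min\{a,\eta\}.
\end{equation}
This holds for every $t<t_2$. Thus $\eta\log\Delta_2^*$ and $\eta\log a$ both have upper limit at most $-\mu t_2$. If $\beta\ne\beta_2$, then \eqref{eq:twoupper} holds for some $t>t_2$, which contradicts \eqref{eq:twoliminf}. So $\beta=\beta_2$.

Finally, take $t>t_2$, $\delta<\mu(t-t_2)$ and $\zeta=-e^ta$. Then $\limsup\E[F_1e^{\zeta D_1}]\le e^t/(1+e^t)<1$, so $\Delta_2^*\le e^{-(\mu t-\delta)/\eta}+e^ta$. With \eqref{eq:twoliminf} this gives $\liminf\eta\log a\ge-\mu t_2$.

\emph{Step 5: proof of} (c). Suppose that $\Delta(a,b)>0$ along a sequence of models tending to $\omega_c$. Then $\eta>0$ by Theorem~\ref{thm:threshold}. Split the word into cycles, each consisting of a run of zeros and the following run of ones. A cycle accounts for two critical steps, and for at least one mark for each of its two runs that has length at least two. By Lemma~\ref{lem:marks}, $\E[W_w]$ is at most a product of one factor per cycle. For complete cycles these factors are independent, with mean at most
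\[
e^{2\eta}\,\big(a+(1-a)\kappa\big)\big(b+(1-b)\kappa\big).
\]
The first and the last cycle contribute bounded factors. If the displayed mean is at most one, the sum in \eqref{eq:jensen} grows at most linearly, as in \eqref{eq:poly}, and $\Delta(a,b)\le0$. Hence $(a,b)\to(1,1)$. But at $\omega_c$ we have $\Delta(1,1)=\frac12\E[\log z_1]+\log\theta_{01}<0$ by (R3). This contradicts upper semicontinuity.
\end{proof}

\section{Discussion and outlook}\label{sec:discussion}

\subsection{Discussion}
The results can be summarised in three rules. The first refers to the binary environment, the other two to regular critical models.

\begin{quote}
\emph{(1)\quad Autocorrelation of either sign favours spontaneous dormancy.}
\end{quote}
The correction to Cohen's criterion in \eqref{eq:binary} is positive whenever $\lambda\ne0$. Positive correlation is exploited by long dormant spells, and negative correlation by long spells of alternation. By Theorem~\ref{thm:two}(c), there is an open set of negatively correlated environments in which dormancy pays although no two-state switcher does.

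\begin{quote}
\emph{(2)\quad Just beyond the threshold, the advantage is real but extremely small.}
\end{quote}
A numerical optimisation that resolves gains only down to $\ve$ will place the threshold at $\eta\approx K/\log(1/\ve)$, which tends to zero very slowly with $\ve$. This differs from the quadratic onset in independent environments and from the first-order onset in periodic ones \cite{GPW10}.

\begin{quote}
\emph{(3)\quad Near the threshold, entry into dormancy should be rare and random, and the exit should be timed.}
\end{quote}
In Example~\ref{ex:numbers}, the gain of the best memoryless switch is roughly the gain of the best timer raised to the power $3.5$. Multi-stage resuscitation can thus be useful even if no stage receives information about the environment.

\subsection{Outlook}
We have not computed $\Delta^*$ far from the threshold, and we have not treated boundary points where several pairs are critical at once. It would be interesting to know the exact rate for $k\ge3$ internal states, and whether Erlang-like chains attain it. Since the gains are so small, demographic noise must matter near the threshold. Determining the fixation probability of a dormancy trait in this regime is a natural next step.

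\section{Appendix}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
Write $P_\alpha=\alpha\,\mathrm{Id}+(1-\alpha)\Pi$, so that $P=P_\lambda$ and $P^2=P_{\lambda^2}$. Let $\alpha\in\{\lambda,\lambda^2\}$. The matrix $P_\alpha z$ is similar to the self-adjoint operator $z^{1/2}P_\alpha z^{1/2}$. Testing on the indicator of state $1$ shows that its smaller eigenvalue is at most $z(1)<1$. Hence $\vr(P_\alpha z)-1$ has the same sign as
\[
-\frac{\det(\mathrm{Id}-P_\alpha z)}{1-\alpha}=\E[z]-1+\frac\alpha{1-\alpha}(1-z(1))(z(2)-1),
\]
which is strictly increasing in $\alpha$. Since $r_{11}=\vr(P_\lambda z)$ and $r_{01}^2=\vr(P_{\lambda^2}z)$, Theorem~\ref{thm:threshold} gives \eqref{eq:binary}. If $\lambda\ge0$, then \eqref{eq:binary} says that $r_{11}>1$, and Theorem~\ref{thm:two}(a) applies.

Now let $\lambda\ne0$ and let equality hold in \eqref{eq:binary}. Strict monotonicity in $\alpha$ gives (R1) and identifies the critical pair. Condition (R2) holds because $Pz=\lambda z+(1-\lambda)\E[z]$, and (R3) holds because $\E[\log z]\le\log\E[z]<0$.

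Let $\lambda>0$, and let $H$ be the positive solution of $PzH=H$ with $\E[zH]=1$. Then $H=\lambda zH+1-\lambda$, which is the stated formula. In particular $H$ is increasing on $\{1,2\}$, and $\E[H]=1$. We have $h_1=z^{1/2}H/\E[zH^2]^{1/2}$, which gives the values of $\mu$ and $c_1$.

For a path $u$ from $0$ to $1$, define $v_0=\one$ and $v_j=z_{u_j}Pv_{j-1}$. By reversibility,
\[
\ip\one{S_uh_1}=\ip{v_{|u|}}H\big/\E[zH^2]^{1/2}.
\]
Every $v_j$ is positive and non-decreasing, because $\lambda>0$. If $u_j=1$, then $\ip{v_j}H=\ip{v_{j-1}}{PzH}=\ip{v_{j-1}}H$. If $u_j=0$, then
\[
\ip{v_j}H=\ip{v_{j-1}}H-(1-\lambda)\operatorname{Cov}_\pi(v_{j-1},H)\le\ip{v_{j-1}}H .
\]
Hence $\ip{v_{|u|}}H\le\E[H]=1$, and $c=c_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:undec}]
The following problem is undecidable: given rational square matrices $U_1,U_2$ and rational vectors $g,g'$, is there a sequence $i_1,\dots,i_k\in\{1,2\}$ with $g^\top U_{i_1}\cdots U_{i_k}g'>0$? Indeed, it contains the emptiness problem for probabilistic automata with a strict cut-point \cite{Pa71,BC03}. We reduce it to our problem, using an embedding into positive matrices in the spirit of \cite{Tu69}.

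Encode $i_1,\dots,i_k$ by the word $1\,0^3\,1\,0^{i_1}1\cdots0^{i_k}1\,0^4\,1$. No code word is a proper factor of another. Put $Y(w)=g^\top U_{i_1}\cdots U_{i_k}g'$ if $w$ is this code word, and $Y(w)=0$ if $w$ is not a code word. The code words are recognised by a deterministic finite automaton. Let this automaton also carry a row vector, which starts at $g^\top$ and is multiplied by $U_i$ whenever a block $0^i1$ with $i\in\{1,2\}$ is completed. This yields computable rational matrices $N_0,N_1$, of size $d$ say, and vectors $\alpha,\beta$ with
\[
Y(1w_1\cdots w_n1)=\alpha^\top N_{w_1}\cdots N_{w_n}\beta\qquad\text{for all }w_1\cdots w_n .
\]

Let $B$ be a rational matrix of size $d+1$ whose first column consists of ones and whose other columns form a basis of the vectors with sum zero. The first row of $B^{-1}$ is the uniform distribution. Put $T_x=B\widetilde T_xB^{-1}$, where
\[
\widetilde T_0=\begin{pmatrix}1&0\\0&\ve N_0\end{pmatrix},\qquad
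\widetilde T_1=\begin{pmatrix}1&\ve\alpha^\top\\ \ve\beta&\ve N_1\end{pmatrix}.
\]
For small rational $\ve>0$, both $T_x$ have positive entries, and $T_0$ is doubly stochastic. Let $(\xi_n)$ be the stationary chain with transition matrix $T_0$. Take the primitive environment $E_n=(\xi_{n-1},\xi_n)$, with $f_0\equiv1$ and $f_1(i,j)=T_1(i,j)/T_0(i,j)$. Then $Q(w)=\E[W_w]$ is positive and equals the upper left entry of $\widetilde T_{w_1}\cdots\widetilde T_{w_n}$. Decomposing this entry according to the last visit to the first index before time $n$ gives
\[
Q(w_1\cdots w_n)=Q(w_1\cdots w_{n-1})+\sum_{i=1}^{n-1}Q(w_1\cdots w_{i-1})\,\ve^{n-i+1}\,Y(w_i\cdots w_n),
\]
where $Q=1$ for the empty word. If $Y\le0$ everywhere, then $Q\le1$ by induction. If $Y(w)>0$ for a code word $w$ of length $n$, then $Q(w)=1+\ve^nY(w)>1$. By Lemma~\ref{lem:insert}, $\Delta^*>0$ if and only if the given instance has a solution.
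\end{proof}

\begin{thebibliography}{99}

\bibitem{AS87} D.~Aldous and L.~Shepp. The least variable phase type distribution is Erlang. \emph{Stochastic Models} 3 (1987), 467--473.

\bibitem{Be71} T.~Berger. \emph{Rate Distortion Theory}. Prentice-Hall, 1971.

\bibitem{BHS21} J.~Blath, F.~Hermann and M.~Slowik. A branching process model for dormancy and seed banks in randomly fluctuating environments. \emph{J. Math. Biol.} 83 (2021); arXiv:2007.06393.

\bibitem{BC03} V.~D. Blondel and V.~Canterini. Undecidable problems for probabilistic automata of fixed dimension. \emph{Theory Comput. Syst.} 36 (2003), 231--245.

\bibitem{Co66} D.~Cohen. Optimizing reproduction in a randomly varying environment. \emph{J. Theoret. Biol.} 12 (1966), 119--129.

\bibitem{DGLT09} B.~Derrida, G.~Giacomin, H.~Lacoin and F.~L. Toninelli. Fractional moment bounds and disorder relevance for pinning models. \emph{Comm. Math. Phys.} 287 (2009), 867--887.

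\bibitem{DH83} B.~Derrida and H.~J. Hilhorst. Singular behaviour of certain infinite products of random $2\times2$ matrices. \emph{J. Phys. A} 16 (1983), 2641--2654.

\bibitem{DMB11} C.~Dombry, C.~Mazza and V.~Bansaye. Phenotypic diversity and population growth in a fluctuating environment. \emph{Adv. in Appl. Probab.} 43 (2011), 375--398; arXiv:0912.1194.

\bibitem{FILS78} J.~Fr\"ohlich, R.~Israel, E.~H. Lieb and B.~Simon. Phase transitions and reflection positivity.~I. \emph{Comm. Math. Phys.} 62 (1978), 1--34.

\bibitem{GPW10} B.~Ga\'al, J.~W. Pitchford and A.~J. Wood. Exact results for the evolution of stochastic switching in variable asymmetric environments. \emph{Genetics} 184 (2010), 1113--1119.

\bibitem{GGG17} G.~Genovese, G.~Giacomin and R.~L. Greenblatt. Singular behavior of the leading Lyapunov exponent of a product of random $2\times2$ matrices. \emph{Comm. Math. Phys.} 351 (2017), 923--958.

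\bibitem{GT06} G.~Giacomin and F.~L. Toninelli. Smoothing effect of quenched disorder on polymer depinning transitions. \emph{Comm. Math. Phys.} 266 (2006), 1--16.

\bibitem{Ha18} B.~Havret. Regular expansion for the characteristic exponent of a product of $2\times2$ random matrices. arXiv:1804.06166.

\bibitem{HLG18} P.~G. Hufton, Y.~T. Lin and T.~Galla. Phenotypic switching of populations of cells in a stochastic environment. \emph{J. Stat. Mech.} (2018), 023501; arXiv:1706.07789.

\bibitem{Ke56} J.~L. Kelly. A new interpretation of information rate. \emph{Bell System Tech. J.} 35 (1956), 917--926.

\bibitem{Ki73} J.~F.~C. Kingman. Subadditive ergodic theory. \emph{Ann. Probab.} 1 (1973), 883--909.

\bibitem{KL05} E.~Kussell and S.~Leibler. Phenotypic diversity, population growth, and information in fluctuating environments. \emph{Science} 309 (2005), 2075--2078.

\bibitem{LJ11} J.~T. Lennon and S.~E. Jones. Microbial seed banks: the ecological and evolutionary implications of dormancy. \emph{Nat. Rev. Microbiol.} 9 (2011), 119--130.

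\bibitem{MS08} T.~Malik and H.~L. Smith. Does dormancy increase fitness of bacterial populations in time-varying environments? \emph{Bull. Math. Biol.} 70 (2008), 1140--1162.

\bibitem{MMRW17} A.~Mayer, T.~Mora, O.~Rivoire and A.~M. Walczak. Transitions in optimal adaptive strategies for populations in fluctuating environments. \emph{Phys. Rev. E} 96 (2017), 032412.

\bibitem{MSS25} P.~Monmarch\'e, S.~J. Schreiber and \'E.~Strickler. Impacts of tempo and mode of environmental fluctuations on population growth. \emph{Bull. Math. Biol.} 87 (2025), 81.

\bibitem{Pa71} A.~Paz. \emph{Introduction to Probabilistic Automata}. Academic Press, 1971.

\bibitem{PS76} G.~P\'olya and G.~Szeg\H{o}. \emph{Problems and Theorems in Analysis II}. Springer, 1976.

\bibitem{SK16} A.~Skanata and E.~Kussell. Evolutionary phase transitions in random environments. \emph{Phys. Rev. Lett.} 117 (2016), 038104.

\bibitem{ST18} D.~Steinsaltz and S.~Tuljapurkar. Stochastic growth rates for populations in random environments with rare migration. arXiv:1809.04025.

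\bibitem{Tu69} P.~Turakainen. Generalized automata and stochastic languages. \emph{Proc. Amer. Math. Soc.} 21 (1969), 303--309.

\end{thebibliography}

\end{document}
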